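\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\title{Perfect Set Theorems for Definable Sets of Arbitrary Rank}
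\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Solovay, adding a Sacks real to $L$ creates an ordinal
definable pair with no ordinal definable member. We show that nothing of
the kind happens in the Solovay, Cohen and random models: in each of them,
all the elements of a countable $OD$ set, of any rank, are $OD$. This
answers questions of Kanovei and Lyubetsky and of Enayat and Kanovei.

In the Solovay and Cohen models, an $OD$ set with a non-$OD$ element has at
least continuum many elements. In the Solovay model, an $OD$ set with an
element which is not definable from ordinals and reals has at least
$2^{\mathfrak{c}}$ elements. These two bounds are proved by means of
perfect sets of mutually generic automorphisms of the forcing.
\end{abstract}

\maketitle

\section{Introduction}

A set is called \textit{ordinal algebraic} if it belongs to a finite
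ordinal definable ($OD$) set. Hamkins and Leahy \cite{HL} proved that
hereditarily ordinal algebraic sets are $OD$. Without the word
``hereditarily'' this can fail, as an example of Groszek and Laver
\cite{GL} shows; see also \cite{FGH}. It can even fail in a very familiar
model:

\begin{thm}
(Solovay, see \cite{EK}) \label{thm:sacks}If $a$ is Sacks generic over
$L$, then $L[a]$ has an $OD$ pair of sets of reals, neither of which is
$OD$.
\end{thm}

There are also models with a countable $OD$ set of reals that has no $OD$
element \cite{KL1}. In the opposite direction, the following is known:

\begin{thm}
\label{thm:known}\leavevmode
\begin{enumerate}
\item (Kanovei \cite{Ka}) In the Solovay model, the elements of a
countable $OD$ set of sets of reals are $OD$.
\item (Kanovei, Lyubetsky \cite{KL2}) In a Cohen or a random extension of
$L$, the elements of a countable $OD$ set of reals are $OD$.
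\end{enumerate}
\end{thm}

Both statements restrict the rank of the set. Our subject is whether
the restriction can be dropped. The first question below comes from
\cite{KL2}, and the second from \cite{EK}.

\begin{problem}
\label{problem}\leavevmode
\begin{enumerate}
\item In the Solovay model, must a nonempty countable $OD$ set, of any
kind, have an $OD$ element? In the Cohen and random models, is that so at
least for sets of sets of reals?
\item Does theorem \ref{thm:sacks} remain true for a Cohen real, or for a
random real?
\end{enumerate}
\end{problem}

\subsection{The results of this paper}

We work over an arbitrary ground model $V$ of $ZFC$, with the following
convention.

\begin{defn}
An element of a generic extension $V[G]$ is \textit{definable} if it is
definable in $(V[G],\in,V)$ with parameters from $V$. It is
\textit{definable from $a$} if $a$ is allowed as a further parameter.
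\end{defn}

When $V=L$, the definable sets are just the $OD$ sets. Cardinalities in
the next three theorems are computed in $V[G]$, and $\cont$ is the
continuum.

Section \ref{sec:solovay} deals with the Solovay model:

\begin{thm}
\label{thm:solovay}Let $\kappa$ be inaccessible, let $G$ be
$\Col(\omega,{<}\kappa)$-generic, and let $X\in V[G]$ be definable.
\begin{enumerate}
\item If $|X|<2^{\cont}$, then every element of $X$ is definable from a
real.
\item If $|X|<\cont$, then every element of $X$ is definable.
\end{enumerate}
\end{thm}

Section \ref{sec:cohen} deals with the Cohen model:

\begin{thm}
\label{thm:cohen}Let $V[G]$ be an extension by one Cohen real. If
$X\in V[G]$ is definable and $|X|<\cont$, then every element of $X$ is
definable.
\end{thm}

The bounds are sharp, as witnessed by the set of reals and by its power
set. For the random model, in section \ref{sec:random}, we treat countable
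sets only, which is all that problem \ref{problem} requires:

\begin{thm}
\label{thm:random}Let $V[G]$ be an extension by one random real. If
$X\in V[G]$ is definable and countable, then every element of $X$ is
definable.
\end{thm}

Taking $V=L$, we get a positive answer to the first part of problem
\ref{problem} and a negative answer to the second:

\begin{cor}
In the Solovay, Cohen and random extensions of $L$, every element of a
countable $OD$ set is $OD$. In particular, it is consistent relative to
$ZFC$ that $V\neq HOD$ and yet every ordinal algebraic set is $OD$.
\end{cor}

\subsection{Mutual generics and perfectly many classes}

One step of our proof uses the argument of Drucker \cite[Lemma 2.5]{Dr}, which
builds on Foreman and Magidor \cite{FM}. Given an equivalence relation,
one constructs a perfect set of mutually generic points. Either they are
pairwise inequivalent, or some condition makes mutually generic points
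equivalent. In the second case transitivity shows that the generic point
does not belong to a new class. In the Solovay model this kind of argument
goes back to Stern \cite{St}, and it is behind theorem \ref{thm:known}(1).
We use it as it stands in lemma \ref{lem:reals}, for elements which are
definable from a real.

An arbitrary element of $V[G]$ is not given by a real, but only by a name
$\tau$. So we work in the automorphism group of the forcing,
and compare two automorphisms $\pi,\rho$ by asking whether
$\pi\tau=\rho\tau$. We again take a perfect set of mutually generic
points, which are now automorphisms. If $\tau$ has few conjugates, many of
these points are equivalent. However, our relation has no regularity
property, and the absoluteness used in \cite{Dr} is not available. Its
place is taken by the fact that any two generic tuples of automorphisms
are conjugate.

That use of conjugacy is borrowed from the proofs of the small index
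property by Hodges, Hodkinson, Lascar and Shelah \cite{HHLS}, by Lascar
and Shelah \cite{LS}, and by Kechris and Rosendal \cite{KR}. What has to
be added is that equality of names is Boolean valued, and that the
automorphisms move the conditions as well as the names. In the Cohen model
we rely on Kwiatkowska's theorem on ample generics \cite{Kw}. In the
random model we rely on the automatic continuity theorem of Ben Yaacov,
Berenstein and Melleray \cite{BBM}, which builds on \cite{KT}. It covers
measure preserving automorphisms, and a separate argument handles the rest.

\subsection{Preliminaries}

We use \cite{Je} for forcing and \cite{Ke} for descriptive set theory.
Throughout, $\B\in V$ is the complete Boolean algebra of one of our three
forcing notions, and all automorphisms belong to $V$. An automorphism
$\pi$ acts on names so that
\[
(\pi\tau)^{G}=\tau^{\pi^{-1}G},\qquad
\pi\bv{\varphi(\tau_{1},\dots,\tau_{n})}
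=\bv{\varphi(\pi\tau_{1},\dots,\pi\tau_{n})}.
\]
The first equation shows that the action is \textit{local}:
\begin{equation}
\text{if $\pi$ and $\rho$ agree below $c$, then }
\pi(c)\leq\bv{\pi\tau=\rho\tau}.\label{eq:local}
\end{equation}

The following is due to Vop\v{e}nka and H\'ajek; see
\cite[Section 3.5]{Gr}.

\begin{fact}
\label{fact:VH}If $G$ and $H$ are $\B$-generic over $V$ and $V[G]=V[H]$,
then $H=\sigma G$ for some automorphism $\sigma\in V$ of $\B$.
\end{fact}

We fix, for the whole paper, a definable set $X\in V[G]$, an element
$x\in X$, and an infinite cardinal $\lambda$ of $V$ such that
$|X|\leq\lambda$ in $V[G]$. Let $\dot{X}$ be a name for the set given by
the definition of $X$. Then $\Vdash\pi\dot{X}=\dot{X}$ for every
automorphism $\pi$. Since $\B$ is weakly homogeneous, we may fix names
$\dot{x}_{i}$ and $\tau$ with
\[
\Vdash\dot{X}=\{\dot{x}_{i}\ :\ i<\lambda\},\qquad
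\Vdash\tau\in\dot{X},\qquad\tau^{G}=x.
\]
Note that $\Vdash\pi\tau\in\dot{X}$ for every automorphism $\pi$.

\section{\label{sec:supports}Supports and Conjugates}

This section translates definability into a statement about
automorphisms, and isolates the two counting arguments we need.

\begin{defn}
An automorphism \textit{lives on} $b\in\B$ if it fixes every element
disjoint from $b$. A complete subalgebra $\A$ \textit{supports $\tau$ on
$b$} if $b\leq\bv{\pi\tau=\tau}$ for every involution $\pi$ which lives on
$b$ and fixes $\A$ pointwise.
\end{defn}

\begin{prop}
\label{prop:support}If $\A$ supports $\tau$ on some $b\in G$, then
$\tau^{G}$ is definable from $G\cap\A$.
\end{prop}

\begin{proof}
Consider the filters $H\in V[G]$ which are $\B$-generic over $V$ and
satisfy
\[
b\in H,\qquad H\cap\A=G\cap\A,\qquad V[H]=V[G].
\]
The set of these filters is definable from $G\cap\A$. So it suffices to
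show that $\tau^{H}=\tau^{G}$ for each of them.

Let $H\neq G$ be such a filter, and write $H=\sigma G$ by fact
\ref{fact:VH}. Choose $c\in G$ so small that $c\vee\sigma c\leq b$, that
$c\wedge\sigma c=0$, and that $c$ forces
$\sigma\dot{G}\cap\A=\dot{G}\cap\A$. The last requirement says that
$\sigma(c\wedge a)=\sigma c\wedge a$ for all $a\in\A$. Let $\pi$ act as
$\sigma$ below $c$, as $\sigma^{-1}$ below $\sigma c$, and as the identity
elsewhere. Then $\pi$ is an involution which lives on $b$ and fixes $\A$
pointwise, and $\pi G=H$. Hence $\tau^{H}=(\pi\tau)^{G}=\tau^{G}$.
\end{proof}

\begin{lem}
\label{lem:moving}Suppose $\A$ supports $\tau$ on no nonzero
$b\leq b_{0}$. Then there is an involution $\pi$ which fixes $\A$
pointwise and satisfies $b_{0}\leq\bv{\pi\tau\neq\tau}$.
\end{lem}

\begin{proof}
Given a nonzero $b\leq b_{0}$, take an involution $\rho$ which lives on
$b$ and fixes $\A$ pointwise, such that $c=b\wedge\bv{\rho\tau\neq\tau}$
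is nonzero. Then $\rho c=c$, and $\rho(a\wedge c)=a\wedge c$ for $a\in\A$.
Choose a maximal antichain below $b_{0}$ consisting of such elements $c$.
Let $\pi$ act below each $c$ as the corresponding $\rho$, and as the
identity outside $b_{0}$. By (\ref{eq:local}), $\pi$ is as required.
\end{proof}

For the rest of the section, $\kappa$ is either $\omega$ or inaccessible,
and $\kappa\leq\lambda<2^{\kappa}$ in $V$. We are given a dense subalgebra
$C\subseteq\B$ of size $\kappa$, written as an increasing union
$C=\bigcup_{\alpha<\kappa}C_{\alpha}$.

\begin{lem}
\label{lem:agree}Let $F$ be a set of $2^{\kappa}$ automorphisms mapping
$C$ onto itself, and let $b_{0}\neq0$. There are a nonzero $b\leq b_{0}$
in $C$ and a set $W\subseteq F$ with $|W|>\kappa$, such that for all
$f,f'\in W$ the automorphism $g=f^{-1}f'$ satisfies
\[
gb=b\qquad\text{and}\qquad b\leq\bv{g\tau=\tau}.
\]
\end{lem}

\begin{proof}
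For $f\in F$ choose $i<\lambda$ and a nonzero $c\in C$ with
$c\leq f(b_{0})\wedge\bv{f\tau=\dot{x}_{i}}$, and put $b=f^{-1}(c)$. There
are only $\lambda$ triples $(b,c,i)$, so one of them serves a set $W$ of
size $\lambda^{+}$. For $f,f'\in W$ we have $f(b)=f'(b)=c$ and
$c\leq\bv{f\tau=f'\tau}$. Now apply $f^{-1}$.
\end{proof}

\begin{defn}
\label{def:tree}A \textit{separating tree} on a nonzero $b\in\B$ consists
of automorphisms $h_{z}$, for $z\in2^{\kappa}$, and
$g_{s},\pi_{s},\gamma_{s}$, for $s\in2^{<\kappa}$, with the following
properties. We write $g_{s}^{0}=g_{s}$ and $g_{s}^{1}=g_{s}\pi_{s}$.
\begin{enumerate}
\item All the $h_{z}$ and $g_{s}$ fix $b$.
\item $b\leq\bv{g_{s}\tau=\tau}$ and $b\leq\bv{\pi_{s}\tau\neq\tau}$.
\item If $s$ has length $\alpha$, then $\gamma_{s}$ fixes $C_{\alpha}$
pointwise.
\item If $z\supseteq s\cat i$, then $h_{z}g_{s}^{i}h_{z}^{-1}=\gamma_{s}$.
\end{enumerate}
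\end{defn}

\begin{lem}
\label{lem:notree}There is no separating tree.
\end{lem}

\begin{proof}
Suppose there is one. For each $z$ choose $i<\lambda$ and a nonzero
$c\leq b$ in $C$ with $c\leq\bv{h_{z}\tau=\dot{x}_{i}}$. One pair $(c,i)$
serves more than $\kappa$ branches. Fix $\alpha$ with $c\in C_{\alpha}$.
Two of these branches agree up to $\alpha$, so we get
$z\supseteq s\cat0$ and $z'\supseteq s\cat1$ with
\[
c\leq\bv{h_{z}\tau=h_{z'}\tau}\qquad\text{and}\qquad\gamma_{s}c=c.
\]
Applying $\gamma_{s}$ and using (4),
\[
c\leq\bv{h_{z}g_{s}^{0}\tau=h_{z'}g_{s}^{1}\tau}.
\]
By (1) and (2), $b$ forces $g_{s}^{0}\tau=\tau$ and
$g_{s}^{1}\tau\neq\tau$. By (1) again, $b$ forces
$h_{z}g_{s}^{0}\tau=h_{z}\tau$ and $h_{z'}g_{s}^{1}\tau\neq h_{z'}\tau$.
So $c$ also forces $h_{z}\tau\neq h_{z'}\tau$, a contradiction.
\end{proof}

\section{\label{sec:solovay}Small Definable Sets in the Solovay Model}

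In this section we prove theorem \ref{thm:solovay}. Let $\kappa$ be
inaccessible and let $\B$ be the completion of $\Col(\omega,{<}\kappa)$.
For $\beta<\kappa$, let $\B_{\beta}$ be the complete subalgebra generated
by $\Col(\omega,{<}\beta)$. By the $\kappa$-chain condition
$\B=\bigcup_{\beta<\kappa}\B_{\beta}$, and we may assume
$\B\subseteq V_{\kappa}$. We take $C=\B$ and $C_{\alpha}=\B_{\alpha}$. In
$V[G]$ we have $\cont=\kappa$ and $2^{\cont}=(2^{\kappa})^{V}$.

The main step is:

\begin{prop}
\label{prop:small}Assume $\kappa\leq\lambda<2^{\kappa}$. Then for densely
many $b$ there is a $\beta<\kappa$ such that $\B_{\beta}$ supports $\tau$
on $b$.
\end{prop}

Call a complete Boolean algebra \textit{small} if its size is less than
$\kappa$. Subalgebras and embeddings are complete in this section. We use
the following standard facts \cite[Chapter 26]{Je}.

\begin{fact}
\label{fact:levy}Every small algebra embeds into $\B$. Every isomorphism
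between small subalgebras of $\B$ extends to an automorphism of $\B$.
Consequently, every small extension of a small subalgebra $\A$ of $\B$
embeds into $\B$ over $\A$.
\end{fact}

For limit $\beta$, the union of the earlier algebras is dense in
$\B_{\beta}$. So an increasing chain of automorphisms of the earlier
algebras determines an automorphism of $\B_{\beta}$. This is what we mean
by \textit{taking limits}. It also follows that, given fewer than $\kappa$
automorphisms of $\B$, the set of $\beta$ such that all of them map
$\B_{\beta}$ onto itself is a club.

\begin{defn}
For $\delta<\kappa$, a \textit{$\delta$-system} is a complete Boolean
algebra together with a $\delta$-tuple of automorphisms. Embeddings of
systems are required to commute with the automorphisms. A tuple
$\bar{g}\in\Aut(\B)^{\delta}$ is \textit{generic} if every small extension
of a small subsystem $\A$ of $(\B,\bar{g})$ embeds into $(\B,\bar{g})$
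over $\A$.
\end{defn}

\begin{lem}
\label{lem:conjugate}Let $\bar{g},\bar{g}'$ be generic $\delta$-tuples.
Every isomorphism $h$ from a small subsystem of $(\B,\bar{g})$ onto a
small subsystem of $(\B,\bar{g}')$ extends to an automorphism of $\B$
which conjugates $\bar{g}$ to $\bar{g}'$.
\end{lem}

\begin{proof}
Go back and forth for $\kappa$ steps. Since $\bar{g}'$ is generic, $h$
extends to an embedding whose domain is any sufficiently large
$\bar{g}$-invariant $\B_{\beta}$. The same holds for $h^{-1}$. At a limit
step, the union of the domains and the union of the ranges are both unions
of chains of algebras $\B_{\beta}$. So the union of the maps extends to an
isomorphism between the completions of these unions, which are again small
subsystems.
\end{proof}

Next we construct a perfect set of mutually generic automorphisms.

\begin{lem}
\label{lem:perfect}Let $\Pi\subseteq\Aut(\B)$ have size at most $\kappa$.
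There is a set $F\subseteq\Aut(\B)$ of size $2^{\kappa}$ such that the
tuple
\[
\langle f_{i}^{-1}f'_{i}\sigma_{i}\ :\ i<\delta\rangle
\]
is generic whenever $\delta<\kappa$, the automorphisms
$f_{i},f'_{i}\in F$ are all distinct, and $\sigma_{i}\in\Pi$.
\end{lem}

\begin{proof}
Write $\Pi$ as an increasing continuous union of sets $\Pi_{\alpha}$,
$\alpha<\kappa$, of size less than $\kappa$. We construct an increasing
continuous sequence of ordinals $\beta_{\alpha}$, with
$\B_{\beta_{\alpha}}$ invariant under $\Pi_{\alpha}$, and automorphisms
$p_{s}$ of $\B_{\beta_{\alpha}}$ for $s\in2^{\alpha}$. These will increase
along the branches, and $p_{s\cat0}$ will differ from $p_{s\cat1}$. At
limit levels we take limits.

A \textit{task} at level $\alpha$ consists of:
\begin{enumerate}
\item an ordinal $\delta\leq\alpha$, distinct nodes
$s_{i},s'_{i}\in2^{\alpha}$, and $\sigma_{i}\in\Pi_{\alpha}$, for
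$i<\delta$;
\item a subalgebra $\A\subseteq\B_{\beta_{\alpha}}$ invariant under the
automorphisms $p_{s_{i}}^{-1}p_{s'_{i}}\sigma_{i}$;
\item an extension $\C$ of the resulting $\delta$-system $\A$, of size at
most $|\alpha|$.
\end{enumerate}
Up to isomorphism there are fewer than $\kappa$ tasks.

\begin{claim}
\label{claim:task}Let $\langle q_{s}\ :\ s\in2^{\alpha}\rangle$ be
automorphisms of a $\Pi_{\alpha}$-invariant $\B_{\beta}$, with $q_{s}$
extending $p_{s}$. Given a task, they can be extended to automorphisms of
a larger $\Pi_{\alpha}$-invariant $\B_{\beta'}$ so that $\C$ embeds over
$\A$ into the system
$(\B_{\beta'},\langle q_{s_{i}}^{-1}q_{s'_{i}}\sigma_{i}\rangle_{i<\delta})$.
\end{claim}

Granting the claim, carry out the tasks of level $\alpha$ one after the
other, taking limits along the way. Then extend each of the resulting maps
to an automorphism of $\B$ in two different ways. Restrict these to a
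common $\B_{\beta_{\alpha+1}}$ which is invariant under all of them and
under $\Pi_{\alpha+1}$, and is large enough to tell the two extensions
apart. This defines level $\alpha+1$.

For $z\in2^{\kappa}$ let $f_{z}=\bigcup_{\alpha}p_{z\rest\alpha}$, and let
$F=\{f_{z}\ :\ z\in2^{\kappa}\}$. Consider a tuple as in the statement, a
small subsystem $\A$, and a small extension $\C$ of $\A$. Since $\kappa$
is regular, these data give a task at every sufficiently high level. That
task was carried out, so the tuple is generic.
\end{proof}

\begin{proof}
(of claim \ref{claim:task}) Put $g_{i}=q_{s_{i}}^{-1}q_{s'_{i}}\sigma_{i}$
on $\B_{\beta}$. We first amalgamate the systems $(\B_{\beta},\bar{g})$
and $\C$ over $\A$. For an element $a$ of either algebra, let $a^{*}$ be
the least element of $\A$ above $a$. Let $\D$ be the completion of
\[
\{(a,c)\in\B_{\beta}\times\C\ :\ a^{*}\wedge c^{*}\neq0\},
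\]
ordered coordinatewise. This is the usual amalgamation of forcing notions:
$\B_{\beta}$ and $\C$ embed into $\D$, and the embeddings agree on $\A$.
The automorphisms act coordinatewise, so $\D$ is a small $\delta$-system
extending both.

By fact \ref{fact:levy} we may assume $\B_{\beta}\subseteq\D\subseteq\B$,
and we may extend the automorphisms of $\D$ to automorphisms
$\tilde{g}_{i}$ of $\B$. For $s$ not among the $s'_{i}$, extend $q_{s}$ to
an arbitrary automorphism $\tilde{q}_{s}$ of $\B$. Put
\[
\tilde{q}_{s'_{i}}=\tilde{q}_{s_{i}}\tilde{g}_{i}\sigma_{i}^{-1},
\]
which extends $q_{s'_{i}}$. Finally, restrict to a
$\B_{\beta'}\supseteq\D$ which is invariant under $\Pi_{\alpha}$ and under
all the $\tilde{q}_{s}$.
\end{proof}

\begin{proof}
(of proposition \ref{prop:small}) Suppose the proposition fails below
$b_{0}\neq0$. By lemma \ref{lem:moving}, for each $\beta<\kappa$ there is
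an automorphism $\pi_{\beta}$ fixing $\B_{\beta}$ pointwise, with
$b_{0}\leq\bv{\pi_{\beta}\tau\neq\tau}$. Let $F$ be given by lemma
\ref{lem:perfect} for $\Pi=\{1\}\cup\{\pi_{\beta}\ :\ \beta<\kappa\}$. Let
$b\leq b_{0}$ and $W\subseteq F$ be given by lemma \ref{lem:agree}. We
build a separating tree on $b$, with $\gamma_{s}=g_{s}$.

By recursion on $s\in2^{<\kappa}$ we choose ordinals $\beta_{s}$ and
automorphisms $h_{s}$ of $\B_{\beta_{s}}$, both increasing along the
branches, together with $g_{s}$ and $\pi_{s}$. We maintain the following:
\begin{equation}
\text{if $t\cat i\subseteq s$, then $\B_{\beta_{s}}$ is invariant under
$g_{t}$ and $g_{t}^{i}$, and $h_{s}g_{t}^{i}=g_{t}h_{s}$ on
$\B_{\beta_{s}}$.}\label{eq:commute}
\end{equation}
Start with $b\in\B_{\beta_{\emptyset}}$ and with $h_{\emptyset}$ the
identity. At nodes of limit length take limits, which preserves
(\ref{eq:commute}).

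Suppose $\beta_{s}$ and $h_{s}$ are given. There are only $\kappa$ maps
from $\B_{\beta_{s}}$ to $\B$, while $|W|>\kappa$. So we can choose
distinct $f,f'\in W$ which agree on $\B_{\beta_{s}}$ and were not used at
any predecessor of $s$. Put $g_{s}=f^{-1}f'$ and
$\pi_{s}=\pi_{\beta_{s}}$. Both are the identity on $\B_{\beta_{s}}$.

For $j<2$, the two tuples
\[
\langle g_{t}^{i}\ :\ t\cat i\subseteq s\cat j\rangle
\qquad\text{and}\qquad
\langle g_{t}\ :\ t\subseteq s\rangle
\]
are generic by the choice of $F$. By (\ref{eq:commute}), $h_{s}$ is an
isomorphism between their restrictions to $\B_{\beta_{s}}$. Lemma
\ref{lem:conjugate} extends $h_{s}$ to an automorphism of $\B$ conjugating
the first tuple to the second. Choose $\beta_{s\cat j}>\beta_{s}$ so that
$\B_{\beta_{s\cat j}}$ is invariant under this automorphism and under both
tuples, and let $h_{s\cat j}$ be the restriction.

For $z\in2^{\kappa}$ put $h_{z}=\bigcup_{\alpha}h_{z\rest\alpha}$. Clauses
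(1) and (2) of definition \ref{def:tree} hold by the choice of
$h_{\emptyset}$, $W$ and the $\pi_{\beta}$. Clause (3) holds because
$\beta_{s}$ is at least the length of $s$, and clause (4) follows from
(\ref{eq:commute}). This contradicts lemma \ref{lem:notree}.
\end{proof}

It remains to deal with elements definable from some $G\cap\B_{\beta}$.
This is the known part of the proof; compare \cite{St,Ka,Dr}.

\begin{lem}
\label{lem:reals}If $x$ is definable from $G\cap\B_{\beta}$, then either
$x$ is definable or $|X|\geq\cont$.
\end{lem}

\begin{proof}
Let $\Pp=\B_{\beta}\setminus\{0\}$, and let $\varphi(v,G\cap\B_{\beta})$
define $x$. For $H\in V[G]$ which is $\Pp$-generic over $V$, let $\Phi(H)$
be the unique $v\in X$ with $\varphi(v,H)$, if there is one.

By Solovay's factor lemma \cite{So}, $V[G]$ is a
$\Col(\omega,{<}\kappa)$-extension of $V[H]$, and this forcing is weakly
homogeneous. So any statement about $H$ and parameters from $V$ which
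holds in $(V[G],\in,V)$ is forced by a condition in $H$. The same goes for
a $\Pp\times\Pp$-generic pair $(H,H')$. In particular, there is a
$p_{0}\in G\cap\Pp$ such that $\Phi(H)$ is defined whenever $p_{0}\in H$.
Call $p\leq p_{0}$ \textit{stable} if $(p,p)$ forces $\Phi(H)=\Phi(H')$.

Suppose $G$ contains a stable $p$. Given generics $H,H'\in V[G]$ through
$p$, choose $H''\in V[G]$ through $p$ which is generic over both $V[H]$
and $V[H']$. That is possible because there are only countably many dense
sets to meet. Then $\Phi(H)=\Phi(H'')=\Phi(H')$. So $x$ is the common
value of $\Phi$ on the generics through $p$, and it is definable.

Otherwise, by genericity, some $p_{1}\leq p_{0}$ has no stable extension.
In $V[G]$, enumerate the dense open subsets of $\Pp\times\Pp$ which belong
to $V$ as $\langle D_{n}\ :\ n<\omega\rangle$. Build a tree
$\langle p_{s}\ :\ s\in2^{<\omega}\rangle$ of conditions below $p_{1}$,
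decreasing along the branches, so that $(p_{s\cat0},p_{s\cat1})$ forces
$\Phi(H)\neq\Phi(H')$, and so that $(p_{s},p_{t})\in\bigcap_{k<n}D_{k}$
for distinct $s,t\in2^{n}$. The branches generate pairwise mutually
generic filters $H_{z}$, and $z\mapsto\Phi(H_{z})$ is an injection of
$2^{\omega}$ into $X$.
\end{proof}

\begin{proof}
(of theorem \ref{thm:solovay}) If $|X|<2^{\cont}$, we may take
$\kappa\leq\lambda<2^{\kappa}$. By propositions \ref{prop:small} and
\ref{prop:support}, $x$ is definable from some $G\cap\B_{\beta}$. That set
is hereditarily countable in $V[G]$, so it is coded by a real. This proves
(1). Now (2) follows from lemma \ref{lem:reals}.
\end{proof}

\begin{cor}
For any $x$ in the Solovay model, the least size of a definable set
containing $x$ is $1$, or $\cont$, or at least $2^{\cont}$.
\end{cor}

\begin{proof}
Suppose the least size is below $2^{\cont}$. Then some formula defines $x$
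from a real. The sets which that formula defines from the various reals
form a definable set of size at most $\cont$. Apply theorem
\ref{thm:solovay}(2).
\end{proof}

\section{\label{sec:cohen}Small Definable Sets in the Cohen Model}

We now prove theorem \ref{thm:cohen}. Here $\B$ is the Cohen algebra and
$\kappa=\omega$. The continuum is the same in $V$ and in $V[G]$, so we may
take $\lambda<2^{\aleph_{0}}$.

Let $C$ be a countable atomless Boolean algebra. Then $\Gamma=\Aut(C)$ is
a Polish group under pointwise convergence, isomorphic to the group of
homeomorphisms of the Cantor set. The following theorems replace lemmas
\ref{lem:conjugate} and \ref{lem:perfect}.

\begin{fact}
\label{fact:cohen}\leavevmode
\begin{enumerate}
\item (Kwiatkowska \cite{Kw}) For every $n$, the action of $\Gamma$ on
$\Gamma^{n}$ by simultaneous conjugation has a comeager orbit. We call its
members \emph{generic}.
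\item (Effros, see \cite[Section 3.2]{Ga}) If a Polish group acts
continuously on a Polish space and the orbit of $y$ is not meager, then
$U\cdot y$ is relatively open in that orbit for every open subset $U$ of
the group.
\item (Mycielski, see \cite[19.1]{Ke}) Given countably many comeager
finitary relations on a nonempty perfect Polish space, there is a Cantor
set all of whose tuples of distinct elements satisfy them.
\end{enumerate}
\end{fact}

\begin{proof}
(of theorem \ref{thm:cohen}) By proposition \ref{prop:support}, it
suffices to show that $\{0,1\}$ supports $\tau$ on densely many $b$.
Suppose this fails below $b_{0}\neq0$.

If a finite subalgebra $\A$ supports $\tau$ on $b$, and $a$ is an atom of
$\A$, then $\{0,1\}$ supports $\tau$ on $a\wedge b$. So no finite
subalgebra supports $\tau$ on a nonzero $b\leq b_{0}$. By lemma
\ref{lem:moving}, for each finite $\A$ there is an involution $\pi_{\A}$
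fixing $\A$ pointwise, with $b_{0}\leq\bv{\pi_{\A}\tau\neq\tau}$.

Choose a countable dense subalgebra $C\subseteq\B$ which is closed under
$\pi_{\A}$ for every finite $\A\subseteq C$. Every automorphism of $C$
extends uniquely to $\B$, so we regard $\Gamma=\Aut(C)$ as a subgroup of
$\Aut(\B)$. Let $\Pi\subseteq\Gamma$ consist of the identity and these
involutions. For $\sigma_{0},\dots,\sigma_{n-1}\in\Pi$, the map
\[
\langle f_{i},f'_{i}\rangle_{i<n}\mapsto
\langle f_{i}^{-1}f'_{i}\sigma_{i}\rangle_{i<n}
\]
from $\Gamma^{2n}$ to $\Gamma^{n}$ is continuous and open. Hence the
preimage of the generic tuples is comeager. By Mycielski's theorem, there
is a Cantor set $F\subseteq\Gamma$ such that all these maps send tuples of
distinct elements of $F$ to generic tuples. Take $b\leq b_{0}$ and an
uncountable $W\subseteq F$ from lemma \ref{lem:agree}. Write $C$ as an
increasing union of finite subalgebras $C_{n}$, with $b\in C_{0}$.

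We build a separating tree on $b$, together with $h_{s}\in\Gamma$ for
$s\in2^{<\omega}$. Let $h_{\emptyset}=1$. Suppose we have reached a node
$s$ of length $n$. Put
$\bar{g}=\langle g_{t}^{i}\ :\ t\cat i\subseteq s\rangle$, and let $U$ be
the pointwise stabilizer of $C_{n}\cup h_{s}^{-1}C_{n}$.

The subgroup $U$ has countable index. So there are distinct $f,f'\in W$,
not used at any predecessor of $s$, such that $g_{s}=f^{-1}f'\in U$. The
tuple $(\bar{g},g_{s}\pi)$ is generic for every $\pi\in\Pi$, and
$\pi_{C_{m}}\to1$ as $m\to\infty$. By Effros' theorem, for
$\pi_{s}=\pi_{C_{m}}$ with $m$ large enough, some $k\in U$ conjugates
$(\bar{g},g_{s}\pi_{s})$ to $(\bar{g},g_{s})$. Put
\[
h_{s\cat0}=h_{s},\qquad h_{s\cat1}=h_{s}k,\qquad
\gamma_{s}=h_{s}g_{s}h_{s}^{-1}.
\]

Since $k\in U$, the maps $h_{s\cat i}$ and $h_{s}$ agree on $C_{n}$, and
so do their inverses. Hence $h_{z}=\lim_{n}h_{z\rest n}$ exists in
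$\Gamma$, and it fixes $b$. Since $g_{s}\in U$, $\gamma_{s}$ fixes $C_{n}$
pointwise. Finally, $h_{s\cat i}$ conjugates $g_{s}^{i}$ to $\gamma_{s}$,
and every $k$ chosen at a node extending $s\cat i$ commutes with
$g_{s}^{i}$. So $h_{z}g_{s}^{i}h_{z}^{-1}=\gamma_{s}$ for
$z\supseteq s\cat i$. We have obtained a separating tree, contradicting
lemma \ref{lem:notree}.
\end{proof}

\section{\label{sec:random}Countable Definable Sets in the Random Model}

In this section we prove theorem \ref{thm:random}. Now $\B$ is the measure
algebra of Lebesgue measure $\mu$ on $[0,1]$, and $\lambda=\omega$. By a
\textit{measure} we mean a finite measure equivalent to $\mu$. For a
measure $\nu$, let $\Gamma_{\nu}$ be the group of $\nu$-preserving
automorphisms of $\B$, with the weak topology. Every neighborhood of the
identity in $\Gamma_{\nu}$ contains the pointwise stabilizer of a finite
subalgebra.

\begin{fact}
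\label{fact:BBM}(\cite{BBM}) Every homomorphism from $\Gamma_{\nu}$ to a
separable topological group is continuous.
\end{fact}

A \textit{section} is a name $y$ with $\Vdash y\in\dot{X}$. Sections are
identified when they are forced to be equal. Let $Y_{\nu}$ be the set of
sections fixed by $\Gamma_{\nu}$. For $y,y'\in Y_{\nu}$, the value
$\bv{y=y'}$ is $\Gamma_{\nu}$-invariant, so it is $0$ or $1$. Since $\B$
preserves $\omega_{1}$, it follows that $Y_{\nu}$ is countable. We first
show that $Y_{\nu}$ enumerates $X$, and then that it does not depend on
$\nu$.

\begin{lem}
\label{lem:flat}For every measure $\nu$ and every section $\sigma$,
$\bigvee_{y\in Y_{\nu}}\bv{\sigma=y}=1$.
\end{lem}

\begin{proof}
We may assume that $\nu$ is a probability measure. Every section is a
mixture of the names $\dot{x}_{i}$, so the sections form a separable
metric space under $d(y,y')=\nu\bv{y\neq y'}$. The group $\Gamma_{\nu}$
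acts on this space by isometries. Fix $\varepsilon>0$. By fact
\ref{fact:BBM}, there is a finite subalgebra $\A$ whose pointwise
stabilizer $K\leq\Gamma_{\nu}$ satisfies
$d(\pi\sigma,\sigma)<\varepsilon$ for all $\pi\in K$.

Let $\mathcal{H}$ be the space of names $\xi$ for elements of
$\ell^{2}(\dot{X})$ with $\int\|\xi\|^{2}d\nu<\infty$. Here names for reals
are identified with measurable functions. A name for an enumeration of
$\dot{X}$ without repetitions identifies $\mathcal{H}$ with
$L^{2}(\nu;\ell^{2}(N))$, where $N=|X|\leq\omega$. So $\mathcal{H}$ is a
Hilbert space, and $\Gamma_{\nu}$ acts on it by linear isometries.

Let $\delta_{\sigma}\in\mathcal{H}$ name the characteristic function of
$\{\sigma\}$. Let $\xi$ be the element of least norm in the closed convex
hull of $K\delta_{\sigma}$. Then $\xi$ is fixed by $K$, and its distance
from $\delta_{\sigma}$ is at most $\sqrt{2\varepsilon}$. Therefore
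\[
e=\bv{\xi(\sigma)>\tfrac{1}{2}}\qquad\text{satisfies}\qquad
\nu(e)\geq1-8\varepsilon.
\]
It is forced that $\xi$ is nonnegative with sum at most $1$. So $\xi$
exceeds $\frac{1}{2}$ at one point at most. The Boolean value of the
existence of such a point is $K$-invariant, and thus belongs to $\A$.

Let $p$ be an atom of $\A$ with $p\wedge e\neq0$. Let $\sigma'$ be a
section which, below $p$, names that point. Then
$p\wedge e\leq\bv{\sigma=\sigma'}$, and $p\leq\bv{\pi\sigma'=\sigma'}$ for
$\pi\in K$. Any $\rho\in\Gamma_{\nu}$ agrees below $p\wedge\rho^{-1}p$
with some element of $K$. By (\ref{eq:local}),
\[
p\wedge\rho p\leq\bv{\rho\sigma'=\sigma'}.
\]
It follows that
$\rho p\wedge\rho'p\leq\bv{\rho\sigma'=\rho'\sigma'}$ for all
$\rho,\rho'\in\Gamma_{\nu}$. The elements $\rho p$ have join $1$, so there
is a unique section $y$ with $\rho p\leq\bv{y=\rho\sigma'}$ for all
$\rho$. By uniqueness $y\in Y_{\nu}$, and $p\wedge e\leq\bv{\sigma=y}$.

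Thus the join in the statement is above $e$. Let $\varepsilon\to0$.
\end{proof}

Consequently, for two measures $\nu$ and $\nu'$, the values $\bv{y=y'}$
define a measurable function from $[0,1]$ to the set of bijections
$Y_{\nu}\to Y_{\nu'}$. We call it the \textit{comparison} of $\nu$ with
$\nu'$.

Say that a tuple $u$ of measurable real functions is \textit{free} if $\B$
is relatively atomless over the complete subalgebra $\B_{u}$ generated by
$u$. This does not depend on the measure. It holds if $u$ takes countably
many values, or if some atomless subalgebra is independent of $u$. If $u$
is free, then any $(\B,\nu)$ is the product of $(\B_{u},\nu)$ with a
Lebesgue measure algebra.

Suppose $u$ is a free function and $e^{u}\nu$ is finite. The measure
preserving automorphisms of the second factor preserve both $\nu$ and
$e^{u}\nu$. So they fix $\bv{y=y'}$ for $y\in Y_{\nu}$ and
$y'\in Y_{e^{u}\nu}$. Their common fixed points are the elements of
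$\B_{u}$. Hence:
\begin{equation}
\text{the comparison of $\nu$ with $e^{u}\nu$ is a measurable function of
$u$.}\label{eq:function}
\end{equation}

\begin{lem}
\label{lem:free}If $u$ is a bounded free function, then
$Y_{e^{u}\nu}=Y_{\nu}$ for every measure $\nu$.
\end{lem}

\begin{proof}
We use the following.

\begin{claim}
\label{claim:gauss}Let $s$ be a free function whose distribution is
equivalent to Lebesgue measure on $\mathbb{R}$. If $\nu$ and $e^{s}\nu$
are finite, then $Y_{e^{s}\nu}=Y_{\nu}$.
\end{claim}

Granting the claim, normalize $\nu$. Choose a standard Gaussian variable
$s$, independent of $u$, such that the pair $(u,s)$ is free. Both $s$ and
$u+s$ are free, and their distributions are equivalent to Lebesgue
measure. Also $e^{u+s}\nu$ is finite. Two applications of the claim give
$Y_{\nu}=Y_{e^{u+s}\nu}=Y_{e^{u}\nu}$.
\end{proof}

\begin{proof}
(of claim \ref{claim:gauss}) Choose $t$ which is standard Gaussian and
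independent of $s$ with respect to the normalization of $e^{s}\nu$, such
that the pair $(s,t)$ is free. Then $e^{s+t}\nu$ is finite, $t$ and $s+t$
are free, and the distribution of $(s,t)$ is equivalent to planar Lebesgue
measure. By (\ref{eq:function}), we may write the comparisons of $\nu$
with $e^{s}\nu$, of $e^{s}\nu$ with $e^{s+t}\nu$, and of $\nu$ with
$e^{s+t}\nu$ as $P(s)$, $Q(t)$ and $R(s+t)$. Regarding $s$ and $t$ as real
variables, we have
\[
R(s+t)=Q(t)P(s)\qquad\text{for almost all }(s,t)\in\mathbb{R}^{2}.
\]

Fix $y\in Y_{\nu}$ and put $r(v)=R(v)y$. Since $Y_{e^{s}\nu}$ is
countable, $P(s)y$ is constant on a set $E\subseteq\mathbb{R}$ of positive
measure. After removing a null set from $E$, for all $s,s'\in E$ we have
$r(s+t)=r(s'+t)$ for almost all $t$. So the group of translations that
preserve $r$ almost everywhere contains $E-E$. By Steinhaus' theorem this
group is $\mathbb{R}$, and hence $r$ is almost everywhere constant.

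Then $P(s)y=Q(t)^{-1}r(s+t)$ is almost everywhere independent of $s$. This
means that $y\in Y_{e^{s}\nu}$. The comparison is a bijection, so the two
sets are equal.
\end{proof}

A density need not be free, since it may generate all of $\B$. We get
around this by splitting it.

\begin{lem}
\label{lem:sum}Every bounded measurable $u\geq0$ is a finite sum of
bounded free functions.
\end{lem}

\begin{proof}
Dividing $u$ into equal parts, we may assume $u<1$. Write
$u=\sum_{n\geq1}2^{-n}\epsilon_{n}$ with $\epsilon_{n}\in\{0,1\}$. Since
$\B$ is atomless, we can choose finitely valued functions
$z_{1},w_{1},z_{2},w_{2},\dots$ in this order, as follows. The function
$z_{n}$ is uniformly distributed on $\{0,\dots,n^{2}-1\}$, and $w_{n}$ is
uniformly distributed on $\{0,1\}$. Each of them is independent of the
finite algebra generated by $\epsilon_{1},\dots,\epsilon_{n}$ and the
functions chosen before it.

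Let $a_{n}$ be the residue of $\epsilon_{n}+z_{n}$ modulo $n^{2}$. Then
$a_{n}$ is uniformly distributed, and independent of the same finite
algebra as $z_{n}$. So both $z_{1},w_{1},z_{2},w_{2},\dots$ and
$a_{1},w_{1},a_{2},w_{2},\dots$ are independent sequences. Put
\[
u_{1}=\sum_{n}2^{-n}a_{n},\qquad u_{2}=-\sum_{n}2^{-n}z_{n},\qquad
u_{3}=\sum_{n}2^{-n}(\epsilon_{n}+z_{n}-a_{n}).
\]
These functions are bounded, and their sum is $u$. Each of $u_{1}$ and
$u_{2}$ is independent of the atomless algebra generated by the $w_{n}$,
so they are free. The $n$-th term of $u_{3}$ is nonzero with probability
at most $n^{-2}$. By the Borel--Cantelli lemma, $u_{3}$ takes countably
many values off a null set, so it is free as well.
\end{proof}

\begin{proof}
(of theorem \ref{thm:random}) By lemma \ref{lem:flat}, $x=y^{G}$ for some
$y\in Y_{\mu}$. By proposition \ref{prop:support}, applied to $y$, it
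suffices to show that $\Vdash\pi y=y$ for every involution $\pi$.

Let $c_{n}$ be the set on which the Radon--Nikodym derivative of $\pi$
lies in $[1/n,n]$. As $\pi$ is an involution, $\pi c_{n}=c_{n}$. Let
$\pi_{n}$ act as $\pi$ below $c_{n}$ and as the identity elsewhere. Then
$\pi_{n}$ preserves $\nu=\mu+\mu\circ\pi_{n}$, and $\nu=e^{u}\mu$ for a
bounded $u\geq0$. By lemmas \ref{lem:sum} and \ref{lem:free},
$Y_{\nu}=Y_{\mu}$, so $\pi_{n}$ fixes $y$. By (\ref{eq:local}),
$c_{n}\leq\bv{\pi y=y}$. The join of the $c_{n}$ is $1$, which completes
the proof.
\end{proof}

\begin{rem}
By theorem \ref{thm:sacks}, our results do not extend to all weakly
homogeneous proper forcing notions. We have not determined whether theorem
\ref{thm:random} holds for all definable sets of size less than $\cont$.
\end{rem}

\end{document}
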